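# Analyticity and the Delay of Stability Loss: A Converse to Neishtadt's Theorem for Systems Driven by a Smooth Protocol

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slow passage through an oscillatory instability is studied for the equation $\varepsilon\dot x=f(x,t,\mu(t))$, where $f$ is an analytic vector field in any dimension and $\mu$ is a scalar protocol of class $C^2$. By Neishtadt's theorem, the loss of stability at a Hopf bifurcation is delayed when $\mu$ is analytic. We prove the converse: if $\mu$ acts on the critical mode, a delay occurs only if $\mu$ is analytic at the bifurcation time. For a complex system with one critical eigenvalue, the necessary and sufficient condition is that $\mu$ extend holomorphically to one specified side of the real axis. This determines the protocols for which a non-Hermitian Hamiltonian keeps following an eigenstate that has ceased to be dominant. The proof uses subharmonicity in $1/\varepsilon$ and a nonlinear argument of Paley–Wiener type.

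## I. Introduction

We consider the slowly driven system
$$\dot x=Tf(x,t,\mu(t)),\qquad T=1/\varepsilon\to+\infty, \tag{1}$$
near an equilibrium of the frozen system which undergoes a Hopf bifurcation at $t=0$. Shishkova found in an example [1], and Neishtadt proved for general analytic systems [2], that solutions stay near the unstable equilibrium up to a time $t>0$ independent of $\varepsilon$. This delay matters in models of excitable membranes [3]. Its length in analytic systems has been studied in detail [4–7].

The same effect governs slow non-Hermitian evolution. The adiabatic theorem of Nenciu and Rasche [8] covers the least dissipative level. When two levels exchange dominance, as they do on loops around an exceptional point, the state may keep following the first one for some time [9,10]. Noise can change the outcome [11].

Much less is known without analyticity. There are $C^\infty$ systems with no delay, and this is regarded as the typical smooth behavior [2,6]. But this does not decide what a given system does under a given protocol. The outcome depends on an exponentially small amplitude, to which all modes and all orders of the nonlinearity contribute. Cancellations might therefore produce a delay for special non-analytic protocols.

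The closest necessary conditions known to us belong to linear spectral theory. Exponentially small gaps force a Hill potential to be analytic [12]. Ishkin proved that localization of the spectrum of a Sturm–Liouville operator on a curve forces a meromorphic continuation of the potential [13].

Here we show that such cancellations do not occur in (1). Suppose that the crossing is transversal and that $\partial_\mu f$ has a component along the critical mode. Then *a real $C^2$ protocol produces a delay if and only if it is analytic at $t=0$*. We also obtain the corresponding criterion for complex systems. The proof of necessity has three steps:

(i) we measure the obstruction to a delay by a jump $J(T)$, which a delay forces to be exponentially small;

(ii) we show that $\log|J|$ is locally subharmonic up to a bounded error, and use this to carry the smallness into a sector of complex $T$;

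(iii) we convert the resulting holomorphy of solutions in $T$ into holomorphy of $\mu$ in $t$.

Section II contains the assumptions. Step (i) is carried out in Section III, and steps (ii) and (iii) in Section IV. The criterion is stated and proved in Section V. Two linear estimates are deferred to the appendices.

## II. Model and definitions

Write $p=(t,\mu)$, $p(t)=(t,\mu(t))$ and $p_0=p(0)$, with $\mu\in C^2$ near $0$. Let $f$ be holomorphic near $(x_0,p_0)\in\mathbb C^n\times\mathbb C^2$, with values in $\mathbb C^n$ and $f(x_0,p_0)=0$. We treat two cases, in both of which $\omega$ is real and nonzero.

**(R)** The protocol is real, and $f$ is real for real arguments, with $x_0$ real. The matrix $\partial_xf(x_0,p_0)$ has simple eigenvalues $\lambda_1=i\omega$ and $\lambda_2=-i\omega$. We put $r=2$.

**(C)** The protocol is complex valued, and $\partial_xf(x_0,p_0)$ has a simple eigenvalue $\lambda_1=i\omega$. We put $r=1$.

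All other eigenvalues are assumed to have negative real part. The equilibrium then continues holomorphically to $X(p)$. Set $A(p)=\partial_xf(X(p),p)$, let $\lambda_j(p)$ be its critical eigenvalues, and let $\ell$ be a left eigenvector of $A(p_0)$ for $\lambda_1$. We assume
$$\frac{d}{dt}\operatorname{Re}\lambda_1(p(t))\Big|_{t=0}>0,\qquad \ell\cdot\partial_\mu f(x_0,p_0)\ne0. \tag{2}$$

For a real planar system, such as the FitzHugh–Nagumo equation with applied current $\mu$, the second condition just says $\partial_\mu f\ne0$. It cannot be dropped: for $f=(i+t+\mu)x$, the solution $x=0$ follows the equilibrium under every protocol.

We say that (1) **has a delay** if, for some $\delta>0$ and all large $T$, it has solutions $x_T$ on $[-\delta,\delta]$ with
$$\sup_{|t|\le\delta}|x_T(t)-X(p(t))|\to0\qquad(T\to+\infty).$$

We say that $\mu$ **extends to the critical side** if, near $0$, it is the boundary value of a function holomorphic in a half-disc
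$$\{t\in\mathbb C:\ |t|<\epsilon_0,\ \ \omega\operatorname{Im}t<0\}$$
and continuous up to the diameter. For real $\mu$ this is equivalent to analyticity at $0$, by Schwarz reflection.

A measurable set $\mathcal E\subset(0,\infty)$ has **positive density** if $|\mathcal E\cap[0,T]|/T$ tends to a positive limit. The letters $c,C$ denote positive constants which may change from line to line.

## III. Formulation in terms of a jump

### A. Heuristics

Take the scalar equation $\dot x=T\lambda(t)(x-\mu(t))$. One solution follows the equilibrium for $t<0$, and another does so for $t>0$. Their mismatch at $t=0$ is
$$J(T)=\int\dot\mu(t)\,e^{iT\zeta(t)}\,dt,\qquad \zeta(t)=i\int_0^t\lambda .$$
This is a Fourier–Laplace transform along a convex arc whose lowest point is $\zeta=0$. If $\mu$ extends holomorphically above the arc, the contour can be raised and $J$ is exponentially small. The theorems of Paley–Wiener and Pólya suggest the converse.

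For (1), the integrand depends on the unknown solution, and $J$ is not an entire function. What follows is a substitute for this argument and does not rely on it.

### B. The jump function

Choose a holomorphic matrix $S(p)$ such that
$$B=S^{-1}AS=\operatorname{diag}(\lambda_1,\dots,\lambda_r,M),$$
where $M(p_0)$ has negative definite Hermitian part. Functions of $p$ are evaluated at $p(t)$, and a dot is the total derivative. Fix $I=[-\delta_0,\delta_0]$ and then $\theta_0>0$ so small that, for $t\in I$ and $|\theta|\le\theta_0$,
$$\kappa\le\frac d{dt}\operatorname{Re}(e^{i\theta}\lambda_j)\le C,\qquad \operatorname{Re}\langle e^{i\theta}Mv,v\rangle\le-\sigma|v|^2, \tag{3}$$
with $\kappa,\sigma>0$. We also arrange that $\operatorname{Re}(e^{i\theta}\lambda_j)$ vanishes at a point $t_j(\theta)$ of $[-\delta_0/2,\delta_0/2]$. The function $t_j$ is Lipschitz, and $t_j(0)=0$.

From now on $T$ is complex, with $|T|$ large and $|\arg T|\le\theta_0$. The substitution
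$$x=X+T^{-1}A^{-1}\dot X+Sy \tag{4}$$
turns (1) into
$$\dot y=TBy+G(t,y,T). \tag{5}$$
The function $G$ is continuous, and holomorphic in $(y,T)$. Taylor's formula and $\mu\in C^2$ give
$$|G|\le C/|T|,\qquad|\partial_yG|\le C\qquad\text{for }|y|\le1/|T|. \tag{6}$$

We solve (5) with a jump allowed in each critical component, in the spirit of Lin's method [14]. Call $\tau=(\tau_1,\dots,\tau_r)$ *admissible* for $T$ if
$$|\tau_j-t_j(\arg T)|\le K|T|^{-1/2}.$$
Fix $K$ so large that $\tau(T_1):=(t_j(\arg T_1))_j$ is admissible whenever $|T-T_1|\le10|T_1|^{1/2}$.

Put $\Phi_j(t,s)=\exp(T\int_s^t\lambda_j)$ and, for $j\le r$,
$$(\mathcal G_\tau g)_j(t)=\begin{cases}\ \ \int_{-\delta_0}^t\Phi_j(t,s)g_j(s)\,ds,&t<\tau_j,\\[3pt] -\int_t^{\delta_0}\Phi_j(t,s)g_j(s)\,ds,&t>\tau_j.\end{cases}$$
The remaining components of $\mathcal G_\tau g$ solve $\dot v=TMv+g$, with $g$ restricted to those components and $v(-\delta_0)=0$.

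**Lemma 1.** *For admissible $\tau$, the equation $y=\mathcal G_\tau G(\cdot,y,T)$ has a unique solution $y^\tau$ with $\|y^\tau\|_\infty\le1/|T|$. It satisfies $\|y^\tau\|_\infty\le C|T|^{-3/2}$. Let $J^\tau(T)\in\mathbb C^r$ be its vector of jumps, and let $J(T)=J^{\tau(T)}(T)$.*

*(i) For fixed $\tau$, $J^\tau$ is holomorphic in $T$. If $\tau$ and $\tau'$ are both admissible, then $|J^{\tau'}(T)|\le C|J^\tau(T)|$.*

*(ii) There are $c_*,\delta_*>0$ with the following property. Let $0<\delta\le\delta_*$ and let $T$ be real and large. If (1) has a solution with $|x-X|\le c_*\delta$ on $[-\delta,\delta]$, then $|J(T)|\le Ce^{-\kappa\delta^2T/4}$.*

*Proof.* By (3), in the integrals defining $\mathcal G_\tau$ one has
$$|\Phi_j(t,s)|\le\exp\left(C|T|^{1/2}|t-s|-\tfrac\kappa2|T|(t-s)^2\right).$$
Hence $\mathcal G_\tau$ has norm at most $C|T|^{-1/2}$ on $L^\infty(I)$. With (6), the contraction principle gives $y^\tau$ and its bound. The Picard iterates converge uniformly, so $J^\tau$ is holomorphic and $J$ is a Borel function.

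Let $g=G(\cdot,y^\tau,T)$. The $j$-th component of $\mathcal G_{\tau'}g-\mathcal G_\tau g$ equals $\pm J_j^\tau\Phi_j(t,\tau_j)$ between $\tau_j$ and $\tau_j'$, and vanishes elsewhere. On that interval $|\Phi_j|\le C$. Therefore
$$\|y^{\tau'}-y^\tau\|_\infty\le C|J^\tau|+C|T|^{-1/2}\|y^{\tau'}-y^\tau\|_\infty,$$
so the left side is at most $C|J^\tau|$. The jumps of $\mathcal G_{\tau'}g$ are $J_j^\tau\Phi_j(\tau_j',\tau_j)$, and $\|y^{\tau'}-\mathcal G_{\tau'}g\|_\infty\le C|J^\tau|$. This proves (i).

For real $T$ we have $\tau(T)=0$. Let $x^0$ correspond to $y^0$ through (4), and set $w=S^{-1}(x-x^0)$. For $t\ne0$,
$$\dot w=T\big(B+O(c_*\delta+T^{-1})\big)w.$$
Choose $c_*$ so that the error matrix has norm at most $\kappa\delta/4$ for large $T$. Choose $\delta_*\le\min(\delta_0,\sigma/\kappa)$.

For $t<0$, (3) gives $\frac d{dt}|w|\le T\kappa(t+\delta/4)|w|$. Thus $|w(0^-)|\le Ce^{-\kappa\delta^2T/4}$.

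For $t>0$, split $w=(w_c,w_s)$ into critical and stable parts, and let $\Psi=|w_c|^2-|w_s|^2$. Then
$$\dot\Psi\ge2T\left[\kappa(t-\tfrac\delta4)|w_c|^2+(\sigma-\tfrac{\kappa\delta}4)|w_s|^2\right]\ge2T\kappa(t-\tfrac\delta4)\Psi .$$
Since $\Psi(\delta)\le C$, we get $\Psi(0^+)\le Ce^{-\kappa\delta^2T/2}$. As $w_s$ is continuous at $0$, it follows that $|w_c(0^+)|\le Ce^{-\kappa\delta^2T/4}$. The jump of $w_c$ is $-J(T)$, which proves (ii). ∎

## IV. Continuation to complex $T$ and complex $t$

The jumps move with $\arg T$, so $J$ is not holomorphic. However, Lemma 1(i) compares it with a holomorphic function on discs of radius $|T|^{1/2}$, and this is enough.

We use the following standard form of the two-constants theorem [15]. Let $v\le0$ be subharmonic in a disc of radius $4s$ with real center. Suppose that $v\le-m$ on a subset of measure at least $\varrho s$ of the concentric real interval of length $2s$. Then
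$$v\le-\gamma(\varrho)\,m\quad\text{in the concentric disc of radius }2s, \tag{7}$$
where $\gamma(\varrho)>0$ depends only on $\varrho$.

**Lemma 2.** *Suppose that $|J(T)|\le e^{-aT}$ on a set $\mathcal E$ of positive density, with $a>0$. Then there are $\delta_1,\theta_1>0$ such that, for $|\arg T|<\theta_1$ and $|T|$ large, (1) has a solution*
$$x=X+T^{-1}SY(t,T),\qquad|t|\le\delta_1,$$
*which is holomorphic in $T$ and satisfies*
$$\|Y(\cdot,T)-S^{-1}A^{-1}\dot X\|_{C^{1/4}}\le C|T|^{-1/4}. \tag{8}$$

*Proof.* We may assume $a\le1$. Let $T_1$ be real and large, and put $s_1=T_1^{1/2}$. Let $\mathbb D$ be the disc of center $T_1$ and radius $4\beta T_1$, with $\beta$ small. Set
$$u=\max(\log|J|,-T_1)\le0.$$
By Lemma 1(i), on each disc of radius $5s_1$ centered in $\mathbb D$, the function $u$ differs by at most $C_0$ from a nonpositive subharmonic function.

Let $\tilde u$ be the convolution of $u$ with a smooth radial probability density, rescaled to have support of radius $s_1$. The convolution of a subharmonic function is subharmonic and dominates that function. The bounded error contributes $O(s_1^{-2})$ to the Laplacian. Hence, in $\mathbb D$,
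$$u\le\tilde u+2C_0,\qquad\tilde u\le0,\qquad\Delta\tilde u\ge-C_1/T_1,$$
where $C_0$ and $C_1$ do not depend on $\beta$ or $T_1$.

Let $\varrho$ be the density of $\mathcal E$. Divide $[T_1-\beta T_1,T_1+\beta T_1]$ into intervals of length $2s_1$, discarding a remainder. For large $T_1$, in at least a fraction $\varrho/4$ of these intervals, $\mathcal E$ fills at least a fraction $\varrho/4$ of the length. Applying (7) with $s=s_1$ gives $\tilde u\le-cT_1$ on each such interval.

Now apply (7) with $s=\beta T_1$ to the nonpositive subharmonic function
$$\tilde u(T)+C_1\big(|T-T_1|^2-16\beta^2T_1^2\big)/T_1 .$$
We obtain
$$\tilde u\le-c'T_1+16C_1\beta^2T_1\qquad\text{for }|T-T_1|\le2\beta T_1,$$
where $c'>0$ depends only on $a$ and $\varrho$. Fix $\beta$ so that $16C_1\beta^2\le c'/2$. Since $T_1$ is arbitrary, $|J(T)|\le e^{-a'|T|}$ for large $|T|$ in a sector about the positive axis, with $a'>0$.

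Let $y$ be the solution of (5), without jumps, such that $y(-\delta_0)=0$. Given $\delta_1$, narrow the sector so that $|t_j(\arg T)|<\delta_1$. Then $y=y^{\tau(T)}$ up to time $-\delta_1$. On $[-\delta_1,\delta_1]$, Gronwall's inequality gives
$$|y-y^{\tau(T)}|\le C|J(T)|e^{C\delta_1|T|}$$
as long as $|y|\le1/|T|$. For small $\delta_1$ the right side is exponentially small.

Thus $y$ exists up to time $\delta_1$, is holomorphic in $T$, and satisfies $|y|\le C|T|^{-3/2}$ and $|\dot y|\le C|T|^{-1/2}$. Since $Y=S^{-1}A^{-1}\dot X+Ty$, interpolation gives (8). ∎

We next pass from $T$ to $t$. The argument is a bootstrap in a family of norms which interpolate between Hölder and holomorphic functions. These norms are multiples of Peetre's $K$-functional [16]. They play the part of the truncated weights used for spectral gaps of Hill operators [17,18].

**Lemma 3.** *If the conclusion of Lemma 2 holds, then $\mu$ extends to the critical side.*

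*Proof.* **Change of variable.** Put
$$\zeta(t)=i\int_0^t\lambda_1(p(s))\,ds,\qquad D=\frac d{d\zeta}=\frac1{i\lambda_1}\frac d{dt}.$$
We have $\dot\zeta(0)=-\omega$. By (2), near $0$ the point $\zeta(t)$ describes a graph $\Gamma=\{s+i\varphi(s)\}$ with
$$\varphi(0)=\varphi'(0)=0,\qquad 0<2\kappa_0\le\varphi''\le C.$$

Separate the first component from the others by writing
$$Y=(U,V),\qquad \lambda_1^{-1}S^{-1}\dot X=(q,b),\qquad\lambda_1^{-1}B=\operatorname{diag}(1,\Lambda).$$
The coefficient of $\dot\mu$ in $q$ at $p_0$ is a nonzero multiple of $\ell\cdot\partial_\mu f$. By (2), $\dot\mu$ is therefore a holomorphic function of $(p,q)$. Substitution in (1) gives
$$Dp=P(p,q), \tag{9}$$
$$DU=-iT(U-q)+R_1, \tag{10}$$
$$DV=-iT\big(\Lambda(p)V-b(p,q)\big)+R_2. \tag{11}$$

Let a subscript $0$ denote values at $t=0$, $T=\infty$. By (8), $U_0=q_0$ and $\Lambda_0V_0=b_0$. The functions $P,b,\Lambda,R_1,R_2$ are holomorphic in $(p,q,Y,1/T)$ near $(p_0,q_0,Y_0,0)$.

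Two facts will be essential. The function $q$ does not depend on $T$, and $\Lambda_0$ has no eigenvalue in $[0,\infty)$.

**Norms.** We choose, in this order, a small $L$, a large $N$ and a small $d$. Let $\Gamma_L$ be the part of $\Gamma$ with $|s|\le L$, and set
$$\varphi_d=\max\Big(\varphi,\frac{\varphi+d}2\Big),\qquad \mathcal K=\{s+is':\ |s|\le L,\ \varphi(s)\le s'\le\varphi_d(s)\}.$$
The interior $\Omega$ of $\mathcal K$ has diameter $O(\sqrt d)$. It contains all points above $\Gamma$ that are close enough to $0$.

Let $\Sigma=\{|\arg T|<\theta_1,\ |T|>N/2\}$. Let $\mathcal B$ be the space of functions $g(\zeta,T)$ on $\Gamma_L\times\Sigma$ which are holomorphic in $T$ and have finite norm
$$\|g\|_{\mathcal B}=\sup_T\Big(\sup_\zeta|g|+L^{1/4}[g]_{1/4}\Big).$$
Here $[\,\cdot\,]_{1/4}$ is the Hölder seminorm in $\zeta$. Define $\mathcal A$ in the same way on $\mathcal K\times\Sigma$, requiring also holomorphy in $\zeta\in\Omega$. Restriction embeds $\mathcal A$ in $\mathcal B$. For $0<\eta\le1$ put
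$$\|g\|_\eta=\inf\big\{\|g_1\|_{\mathcal A}+\eta^{-1}\|g_2\|_{\mathcal B}:\ g=g_1+g_2\big\}.$$

Each $\|\cdot\|_\eta$ is a Banach algebra norm on $\mathcal B$, and
$$\|g\|_1=\|g\|_{\mathcal B},\qquad\|g\|_\eta\le\|g\|_{\eta/2}\le2\|g\|_\eta. \tag{12}$$
A linear operator bounded by $C$ on both $\mathcal A$ and $\mathcal B$ is bounded by $C$ for $\|\cdot\|_\eta$. Below, constants are independent of $L,N,d,\eta$ unless indicated otherwise.

**Bootstrap.** Let $Z=(p-p_0,\,q-q_0,\,Y-Y_0)$. The functions $p$, $q$ and $S^{-1}A^{-1}\dot X$ are $C^1$. Hence (8) gives $\|Z\|_{\mathcal B}\le CL$ for large $N$.

By power series expansion, there is a fixed $\rho>0$ such that $\|Z\|_\eta\le\rho$ implies
$$\|P\|_\eta+\|R_1\|_\eta+\|R_2\|_\eta\le C,$$
$$\|b-b_0\|_\eta+\|\Lambda-\Lambda_0\|_\eta\le C\big(\|p-p_0\|_\eta+\|q-q_0\|_\eta\big).$$
Assume that $\|Z\|_\eta\le\rho$.

Any two points of $\mathcal K$ are joined within $\mathcal K$ by a path of length at most $C$ times their distance. So integration from $0$ has norm at most $CL$ on $\mathcal A$ and on $\mathcal B$. By (9),
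$$\|p-p_0\|_\eta\le CL.$$

Apply Lemma B1 to (10), with $q_0$ subtracted from both $U$ and $q$. For large $N$ and small $d$,
$$\|q-q_0\|_\eta+\|U-q_0\|_\eta\le CL+CN^{-1/4}\le C'L .$$

Finally, (11) reads $D(V-V_0)=-iT\big(\Lambda_0(V-V_0)-h\big)$, where
$$h=b-b_0-(\Lambda-\Lambda_0)V+R_2/(iT).$$
The bounds just proved give $\|h\|_\eta\le CL$. Lemma A1 then gives $\|V-V_0\|_\eta\le CL$.

We have shown that $\|Z\|_\eta\le\rho$ implies $\|Z\|_\eta\le C_2L$. Fix $L$ so that $C_2L\le\rho/2$ and $\|Z\|_{\mathcal B}\le\rho$, and then fix $N$ and $d$. Starting from $\eta=1$ and using (12), we find by induction that $\|Z\|_\eta\le\rho/2$ for every $\eta=2^{-k}$.

**Conclusion.** Fix $T$ and let $\eta\to0$. By the Arzelà–Ascoli theorem, $p$ and $q$ extend continuously to $\mathcal K$ and holomorphically to $\Omega$. Equation (9) persists in $\Omega$, because $p$ and a primitive of $P(p,q)$ agree on $\Gamma_L$.

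In particular, $t(\zeta)$ is $C^1$ up to $\Gamma$ near $0$, with derivative $-1/\omega$ at $0$. It maps a one-sided neighborhood of $0$ above $\Gamma$ conformally onto a one-sided neighborhood of $0$ in $\{\omega\operatorname{Im}t<0\}$. Composing $\mu(\zeta)$ with the inverse map gives the required extension. ∎

## V. Determination of the protocols that produce a delay

Let $c_*$ and $\delta_*$ be as in Lemma 1.

**Proposition.** *In each of the cases (R) and (C), under assumption (2), the following are equivalent.*

*(i) Equation (1) has a delay.*

*(ii) For some $\delta\in(0,\delta_*]$ and every $T$ in a set of positive density, (1) has a solution with $|x-X|\le c_*\delta$ on $[-\delta,\delta]$.*

*(iii) The protocol $\mu$ extends to the critical side.*

*In particular, a Hopf bifurcation is delayed if and only if $\mu$ is real analytic at $t=0$.*

*Proof.* Clearly (i) implies (ii). Lemmas 1(ii), 2 and 3 show that (ii) implies (iii).

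In case (R), condition (iii) makes (1) a real analytic system near $t=0$. Neishtadt's theorem [2] states that, in such a system, when a stable equilibrium loses stability by the transversal crossing of a simple pair $\pm i\omega$, solutions attracted to it at negative times remain $O(\varepsilon)$-close to it up to a positive time independent of $\varepsilon$. This gives (i).

In case (C) we adapt the complex path method of [2,4]. Since the boundary values of $\mu$ are $C^2$, its extension is $C^1$ up to the real axis near $0$. Hence $p$ is a holomorphic function of $\zeta$ above $\Gamma$ near $0$, and is $C^1$ up to $\Gamma$.

Take a small $\delta$ and put $\zeta_-=\zeta(-\delta)$. Let $\mathcal W$ be the convex set of points on or above $\Gamma$ with $\operatorname{Im}\zeta\le\frac12\operatorname{Im}\zeta_-$. Every segment from $\zeta_-$ to a point of $\mathcal W$ lies on or above $\Gamma$. Its unit direction $\hat e$ satisfies
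$$\hat e=-\operatorname{sgn}\omega+O(\delta),\qquad\operatorname{Im}\hat e\le-c\delta.$$

Solve $Dx=Tf/(i\lambda_1)$ along each segment, starting from $x=X$ at $\zeta_-$. In terms of arclength $s$, the vector $y=S^{-1}(x-X)$ obeys
$$\frac{dy}{ds}=T\frac{\hat e}{i\lambda_1}By+O(1+T|y|^2).$$
The Hermitian part of $\hat eB/(i\lambda_1)$ is at most $-c\delta$. For large $T$ the solution therefore exists on the whole segment, with $|y|\le C/(\delta T)$.

This defines $x$ on the convex hull of $\mathcal W$ and $\zeta_-$. By dependence on parameters, $x$ is continuous there and holomorphic in the interior, where it solves the equation. By continuity it also solves the equation along $\Gamma\cap\mathcal W$. That arc corresponds to a real neighborhood of $t=0$, which proves (i). ∎

For example, let the protocol be generated by a real slow equation $\dot\mu=g(\mu)$, with $g\in C^1$ and $g\ne0$. Under (2), there is a delay exactly when $g$ is analytic at the bifurcation value.

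Now consider
$$i\varepsilon\dot\psi=H(t,\mu(t))\psi, \tag{13}$$
where $H$ is a holomorphic matrix function of any size and $\mu\in C^2$ is complex valued. Let $E_1,E_2$ be simple eigenvalues, with right and left eigenvectors $r_j,l_j$ at $t=0$. Assume that, at $t=0$, they have equal imaginary parts, that all other eigenvalues have smaller imaginary part, and that
$$\omega=\operatorname{Re}(E_1-E_2)\ne0,\qquad\frac d{dt}\operatorname{Im}(E_2-E_1)>0,\qquad l_2\,\partial_\mu H\,r_1\ne0 .$$

**Corollary.** *Equation (13) has solutions whose direction converges to the eigendirection of $E_1$ as $\varepsilon\to0$, uniformly on a neighborhood of $t=0$, if and only if $\mu$ extends to the critical side $\omega\operatorname{Im}t<0$.*

*Proof.* Normalize $l_1r_1=1$ and write $\psi\propto r_1+x$ with $l_1x=0$. Then $x$ satisfies (1) with
$$f=-i\Big[H(r_1+x)-\big(l_1H(r_1+x)\big)(r_1+x)\Big].$$
The eigenvalues of the linearization are $-i(E_j-E_1)$ for $j\ne1$. Also $l_2\,\partial_\mu f=-i\,l_2\,\partial_\mu H\,r_1$ at the base point. So case (C) applies. ∎

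The standard model $H=\begin{pmatrix}\mu&-1\\-1&-\mu\end{pmatrix}$, used for instance in [11], satisfies these assumptions at every transversal exchange of dominance with $\mu\ne\pm i$. Suppose that $\omega>0$, and add to an analytic protocol a small nonzero multiple of
$$\sum_{k\ge1}\exp(-2^{k/2})\big(e^{\mp i2^kt}-1\big).$$
Both perturbations are $C^\infty$, and both are nowhere analytic by Hadamard's gap theorem. The upper sign preserves adiabatic following past the exchange. The lower sign destroys it.

## VI. Summary and perspectives

We have obtained a necessary and sufficient condition for delayed loss of stability in analytic systems driven by one scalar protocol. At a Hopf bifurcation the condition is analyticity, so no non-analytic protocol, even in a Gevrey or quasi-analytic class, produces a delay. With one complex critical mode the condition is one-sided analyticity.

Two questions remain open. First, when the condition fails, the Proposition excludes a delay along every set of positive density, but not along a sparse sequence of values of $T$. Second, with several independent protocols the non-analytic parts can cancel, as in $f=(i+t)x+\mu_1-\mu_2$. A criterion in that setting would have to identify the combination of protocols that is seen by the critical mode.

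## Appendix A: On the non-resonant components

We keep the notation of Lemma 3, with $d$ so small that $\Omega\subset\{|\operatorname{Re}\zeta|\le L/8\}$. Orient $\Gamma_L$ from left to right and put
$$\mathcal Cg(\zeta)=\frac1{2\pi i}\int_{\Gamma_L}\frac{g(w)}{\zeta-w}\,dw.$$
Let $\mathcal C_-g$ and $\mathcal C_+g$ be its restrictions below and above $\Gamma_L$ in the box $Q=\{|\operatorname{Re}\zeta|\le3L/4,\ |\operatorname{Im}\zeta|\le L\}$.

By the Plemelj–Privalov theorem [19], both are Hölder up to $\Gamma_L$, with scaled norm at most $C\|g\|_{\mathcal B}$, and $g=\mathcal C_-g-\mathcal C_+g$ there. The constant is independent of $L$ by scaling. If $g\in\mathcal A$, then $g+\mathcal C_+g$ continues $\mathcal C_-g$ up to the graph of $\varphi_d$, with norm at most $C\|g\|_{\mathcal A}$.

Let $\chi$ be a Lipschitz cutoff at scale $L$, equal to $1$ for $|\operatorname{Re}\zeta|\le L/4$ and to $0$ for $|\operatorname{Re}\zeta|\ge L/2$. The function
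$$g-\chi\mathcal C_-g=(1-\chi)g-\chi\mathcal C_+g$$
lies in $\mathcal A$, with norm at most $C\|g\|_{\mathcal B}$. Therefore
$$\|g\|_\eta\le C\|g\|_{\mathcal B}+\|\chi\mathcal C_-g\|_\eta. \tag{A1}$$

**Lemma A1.** *Let $\Lambda_0$ have no eigenvalue in $[0,\infty)$, and let $\theta_1$, $L$ and then $d$ be small. Suppose that $V,h\in\mathcal B$ satisfy $DV=-iT(\Lambda_0V-h)$. Then, for all $\eta$,*
$$\|V\|_\eta\le C\big(\|V\|_{\mathcal B}+\|h\|_\eta\big).$$

*Proof.* By projecting on generalized eigenspaces, we may assume that $\Lambda_0$ has a single eigenvalue $|\nu|e^{i\vartheta}$, with $0<\vartheta<2\pi$. Put $\hat e=e^{-i\vartheta/2}$. Then $\operatorname{Im}\hat e<0$ and, for small $\theta_1$,
$$\|e^{iT\Lambda_0\hat es}\|\le Ce^{-c|T|s},\qquad s\ge0.$$

Let $W=\mathcal C_-V$. Integration by parts gives
$$W'=-iT\Lambda_0W+iT\,\mathcal C_-h+W_\partial .$$
The endpoint term $W_\partial$ is holomorphic in $Q$, with $L|W_\partial|+L^2|W_\partial'|\le C\|V\|_{\mathcal B}$. With $l=L/8$, integration in the direction $\hat e$ yields
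$$W(\zeta)=e^{iT\Lambda_0\hat el}\,W(\zeta+\hat el)-\int_0^le^{iT\Lambda_0\hat es}\big(iT\,\mathcal C_-h+W_\partial\big)(\zeta+\hat es)\,\hat e\,ds .$$

The graphs of $\varphi$ and $\varphi_d$ have slope $O(L)$. So translation by $\hat es$ moves a point on or below either graph to a point below it. Since $\int_0^\infty|T|e^{-c|T|s}ds\le C$, the term containing $h$, multiplied by $\chi$, is a bounded operator on both $\mathcal A$ and $\mathcal B$.

For $\zeta\in\mathcal K$ in the support of $\chi$, the point $\zeta+\hat el$ lies at distance at least $cL$ below $\Gamma_L$. The other two terms, multiplied by $\chi$, therefore lie in $\mathcal A$ with norm at most $C\|V\|_{\mathcal B}$. Now use (A1). ∎

## Appendix B: Estimate of the resonant component

**Lemma B1.** *Suppose that $q,U,R\in\mathcal B$, that $q$ is independent of $T$, and that $DU=-iT(U-q)+R$. If $N\ge N(L)$ and $d\le d(L,N)$, then, for all $\eta$,*
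$$\|q\|_\eta+\|U\|_\eta\le C\big(\|q\|_{\mathcal B}+\|U\|_{\mathcal B}+N^{-1/4}\|R\|_\eta\big).$$

*Proof.* **Fourier–Laplace transform.** Write $\hat g(\xi,T)=\int_{\Gamma_L}g(w,T)e^{i\xi w}dw$. For $\operatorname{Im}\zeta<0$,
$$\mathcal Cg(\zeta)=\frac1{2\pi}\int_0^\infty\hat g\,e^{-i\xi\zeta}\,d\xi. \tag{B1}$$
The equation for $U$ becomes
$$i(T-\xi)\hat U=iT\hat q+F(\xi,T),\qquad F=\hat R-\Theta,$$
where $\Theta$ is the difference of the values of $Ue^{i\xi w}$ at the two endpoints.

Because $q$ does not depend on $T$, we can determine $\hat q$ by setting $T=\xi$. This gives
$$\hat q(\xi)=\frac{iF(\xi,\xi)}\xi,\qquad \hat U(\xi,T)=\frac{iF(\xi,\xi)}\xi+\frac{F(\xi,T)-F(\xi,\xi)}{i(T-\xi)}.$$

Let $g$ be either $q$ or $U$, and write the corresponding formula as $\hat g=\mathcal MF$. If $|\xi|\ge N$ and $|\arg\xi|\le\theta_1/2$, then $\Sigma$ contains a disc of radius $c|\xi|$ about $\xi$. Cauchy's estimate in the variable $T$ gives
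$$|\mathcal MF(\xi,T)|\le C|\xi|^{-1}\sup_{T'\in\Sigma}|F(\xi,T')|. \tag{B2}$$

For arbitrary $R\in\mathcal B$ define
$$\mathcal TR(\zeta,T)=\frac1{2\pi}\int_N^\infty\mathcal M\hat R(\xi,T)\,e^{-i\xi\zeta}\,d\xi .$$
By (B1), $\mathcal C_-g=\mathcal TR+k_0$, where $k_0$ collects the contributions of $0\le\xi\le N$ and of $\Theta$. For real $\xi\ge0$ we have $|\Theta|\le2\|U\|_{\mathcal B}e^{-\kappa_0L^2\xi}$. So $k_0$ is holomorphic in a disc about $0$ whose radius depends only on $L$. It is bounded there by $C(L,N)(\|q\|_{\mathcal B}+\|U\|_{\mathcal B})$.

**The operator $\mathcal T$ is small near $0$.** Take $\phi=\varphi$ if $R\in\mathcal B$ and $\phi=\varphi_d$ if $R\in\mathcal A$, and let $\|R\|$ be the corresponding norm. In both cases $\hat R$ can be computed along the graph of $\phi$, and $\phi(s)-\kappa_0s^2/2$ is convex.

Let $\zeta=s_0+i(\phi(s_0)-v)$, with $v>0$ and $|s_0|\le2N^{-1/2}$. Let $m$ be the slope of a supporting line of $\phi$ at $s_0$, so that $|m|\le CN^{-1/2}$. Rotate the path of integration to the ray
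$$\xi=N+(1-im)u,\qquad u\ge0.$$
For fixed $m$, the rotated integral converges in the open half-plane below that supporting line. Any two such integrals agree far down the imaginary axis by Cauchy's theorem. Together they therefore continue $\mathcal TR$ holomorphically.

For $w=s+i\phi(s)$ and $\xi_1=\operatorname{Re}\xi$, convexity gives
$$\operatorname{Re}\,i\xi(w-\zeta)\le-\xi_1v-\tfrac{\kappa_0}2\xi_1(s-s_0)^2-mN(s-s_0)\le C-\xi_1v-\tfrac{\kappa_0}4\xi_1(s-s_0)^2 .$$
Integrating in $s$ and using (B2), we bound the integrand of $\mathcal TR$ by $C\|R\|\xi_1^{-3/2}e^{-\xi_1v}$. Hence
$$|\mathcal TR|\le CN^{-1/2}\|R\|,\qquad|\partial_\zeta\mathcal TR|\le CN^{-1/4}v^{-3/4}\|R\|.$$

Join two points at distance $\epsilon$ by a path that descends by $2\epsilon$, crosses, and rises again. Integrating the second bound along this path gives $[\mathcal TR]_{1/4}\le CN^{-1/4}\|R\|$, up to the graph of $\phi$.

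Let $\chi_N$ be a Lipschitz cutoff at scale $N^{-1/2}$, equal to $1$ for $|\operatorname{Re}\zeta|\le\frac12N^{-1/2}$ and to $0$ for $|\operatorname{Re}\zeta|\ge N^{-1/2}$. Take $d$ so small that $\chi_N=1$ on $\Omega$. Then $\chi_N\mathcal T$ has norm at most $CN^{-1/4}$ on both $\mathcal A$ and $\mathcal B$, and so
$$\|\chi_N\mathcal TR\|_\eta\le CN^{-1/4}\|R\|_\eta. \tag{B3}$$

**The remainder.** Put $k=\chi\mathcal C_-g-\chi_N\mathcal TR$. Then
$$\|k\|_{\mathcal B}\le C\big(\|g\|_{\mathcal B}+N^{-1/4}\|R\|_{\mathcal B}\big).$$
Near $0$ we have $k=k_0$, so $k$ extends to $\Omega$ when $d$ is small.

Between points of $\overline\Omega$, use the Lipschitz bound on $k_0$ and $\operatorname{diam}\Omega=O(\sqrt d)$. Between a point of $\Omega$ and a point of $\Gamma_L\setminus\overline\Omega$, pass through the intervening corner of $\Omega$. This gives
$$\|k\|_{\mathcal A}\le C\|k\|_{\mathcal B}+C(L,N)\,d^{3/8}\big(\|q\|_{\mathcal B}+\|U\|_{\mathcal B}\big).$$
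Choose $d$ so that $C(L,N)d^{3/8}\le1$. The lemma now follows from (A1), (B3) and $\|R\|_{\mathcal B}\le\|R\|_\eta$. ∎
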